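\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\bd}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sat}{\operatorname{Sat}}

\begin{document}
\title[Forelli's theorem at isolated zeros]{Forelli's theorem at isolated zeros of holomorphic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A10, 32S65, 32M25}
\keywords{Forelli's theorem, holomorphic vector fields, reduction of singularities}

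\begin{abstract}
Call a holomorphic vector field with an isolated zero $z_0$ a Forelli field if every function that is holomorphic along its complex integral curves and has an asymptotic Taylor expansion at $z_0$ is holomorphic near $z_0$. We determine all Forelli fields in dimension two: they are the fields whose reduction of singularities has a dicritical component, a node or a tangent saddle-node. In any dimension, a field with invertible linear part is a Forelli field if and only if the ratios of its eigenvalues are positive. These results extend theorems of Kim, Poletsky and Schmalz and of Joo, Kim and Schmalz.

Necessity is proved by constructing flat holomorphic functions on individual integral curves.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a holomorphic vector field with an isolated zero $z_0$ on a complex manifold of dimension $N\ge2$. We call $F$ a \emph{Forelli field} at $z_0$ if a function defined near $z_0$ must be holomorphic near $z_0$ whenever it is holomorphic on the complex integral curves of $F$ and has a Taylor series at $z_0$. No regularity across the curves is assumed at other points. The model is the Euler field, treated by Forelli \cite{F} for smooth functions. Its lines were later replaced by curves meeting transversally at $z_0$ \cite{Ch,JKS1}, and by open families of such curves \cite{CK}.

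A field is \emph{aligned} if the eigenvalues of its linear part are non-zero and have positive ratios. Kim, Poletsky and Schmalz \cite{KPS} proved that an aligned field is a Forelli field if it is linearizable and diagonalizable. Joo, Kim and Schmalz \cite{JKS2} admitted all aligned fields, but required the function to be $C^k$ in a neighborhood of $z_0$ for each $k$. They also asked for which fields with an isolated zero such a theorem holds. Cho \cite{Cho} showed that for diagonal aligned fields certain thin families of curves suffice. These three theorems concern aligned fields only.

In this paper we prove that \emph{a field in dimension two is a Forelli field if and only if its reduction of singularities has a dicritical component, a node or a tangent saddle-node}. The linear part is arbitrary here and may vanish. In every dimension we prove that \emph{a field with invertible linear part is a Forelli field if and only if it is aligned}. So linearizability and diagonalizability can be dropped from \cite{KPS}, and smoothness from \cite{JKS2}. The positive statements are Theorem \ref{T:main}, and the classification is Corollary \ref{C:class}. For degenerate zeros with $N\ge3$ we obtain only a sufficient condition, Theorem \ref{T:crit}. It covers, for instance, the field $(z_1^2,\dots,z_N^2)$.

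The counterexamples of Section \ref{S:ce} belong to the class of functions used in \cite{KPS}. They are flat at $z_0$, but we do not claim that they are continuous elsewhere. Thus, for the smaller class of smooth functions used in \cite{JKS2}, we prove only that our conditions are sufficient. Smooth counterexamples for diagonal fields and for contracting fields are given in \cite{KPS} and \cite{JKS2}.

As in \cite{KPS}, we apply the Phragm\'en--Lindel\"of principle on half-planes that tend to $z_0$ exponentially. Instead of expanding the function on them, we use the Jacobian of a family of such half-planes to bound a radius of convergence from below (Section \ref{S:tubes}). This step is modeled on the theory of composite power series; see \cite{EH,Iz,B}. In dimension two a maximum principle then passes from one family to a full neighborhood. The counterexamples come from H\"ormander's estimate, with a weight found by a variant of the exponent argument of Diederich and Forn\ae ss \cite{DF}.

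\section{Holomorphic functions on the half-plane}

Let $\HH=\{\re\zeta>0\}$, let $\D$ be the unit disk, and put $W=\D^{N-1}$. Estimates written with $O(\cdot)$ on $\HH$ or $\HH\times W$ are uniform there. Their constants may depend on indices and exponents.

\begin{Lemma}\label{L:pl}
Let $f$ be holomorphic on $\HH$ with $|f|\le K$.

1) If $f=O(e^{-s\re\zeta})$, $s\ge0$, then $|f|\le Ke^{-s\re\zeta}$. If this holds for every $s$, then $f\equiv0$.

2) If $f\not\equiv0$, there is $v\ge0$ with the following properties. The function $f_0=e^{v\zeta}f$ is bounded, and for every $\eps>0$ the inequality $|f_0(\zeta)|\ge e^{-\eps\re\zeta}$ holds at some points with arbitrarily large real part.
\end{Lemma}
\begin{proof}
The first statement is the Phragm\'en--Lindel\"of principle for the bounded function $e^{s\zeta}f$, as in \cite[Lemma 3.1]{KPS}. For the second, let $v$ be the supremum of those $s$ for which $e^{s\zeta}f$ is bounded. By 1) it is finite and attained. If the last assertion failed, $e^{(v+\eps)\zeta}f$ would be bounded.
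\end{proof}

\begin{Lemma}\label{L:par}
Let $\psi(\zeta,w)$ be a function on $\HH\times W$ that is holomorphic in $\zeta$. Suppose that for every $s>0$ there is a bounded holomorphic function $\psi_s$ on $\HH\times W$ with $\psi-\psi_s=O(e^{-s\re\zeta})$. Then $\psi$ is holomorphic.
\end{Lemma}
\begin{proof}
The function $\psi$ is bounded. If $w_k\to w\in W$, the functions $\psi(\cdot,w_k)-\psi(\cdot,w)$ form a normal family. Since $\psi_s$ is continuous, each limit of a subsequence is $O(e^{-s\re\zeta})$ for all $s$, and so vanishes. Hence $\psi$ is continuous.

Now integrate $\psi$ in one variable $w_j$ over the boundary of a triangle. The result is a bounded holomorphic function of $\zeta$. The same integral of $\psi_s$ is zero, so this function is $O(e^{-s\re\zeta})$ for all $s$ and vanishes. Morera's theorem completes the proof.
\end{proof}

The following change of variable absorbs polynomial factors.

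\begin{Lemma}\label{L:tau}
On $\overline\HH$ the function $\tau(\zeta)=\zeta+\sqrt{1+\zeta}-1$ satisfies $\re\tau\ge0$, $0<|\tau'|\le3/2$ and $|\zeta|\le|\tau|\le3|\zeta|/2$. For all $d,\lm>0$,
$$(1+|\zeta|)^de^{-\lm\re\tau(\zeta)}=O(e^{-\lm\re\zeta}).$$
\end{Lemma}
\begin{proof}
Use the inequality $\re\sqrt{1+\zeta}\ge\max\{1,\sqrt{|1+\zeta|/2}\}$ and the identity $\tau=\zeta\,(1+(1+\sqrt{1+\zeta})^{-1})$.
\end{proof}

\section{Taylor series and tubes}\label{S:tubes}

We take $z_0=0\in\C^N$. All balls $B$ are centered at $0$ and so small that $F$ is holomorphic near $\overline B$ and has no other zero there. A \emph{leaf} in $B$ is a maximal integral curve of $F|_B$ other than $\{0\}$, regarded as a Riemann surface. A function is \emph{$F$-holomorphic} if it is holomorphic on all leaves.

Let $\sigma_t$ be the flow of $F$. Given $B$, there is $\rho>0$ such that $\|d\sigma_t-I\|\le1/2$ on $\frac12B$ for $|t|\le\rho$. Recall that $\sigma_t(0)=0$ and $\bd_t\sigma_t(z)=d\sigma_t(z)F(z)$. Therefore, for $0\ne z\in\frac12B$,
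\begin{equation}\label{e:flow}
|\sigma_t(z)|\le2|z|\quad\text{and}\quad t\mapsto\sigma_t(z)\text{ is injective on }\{|t|\le\rho\}.
\end{equation}

For a formal series $g\in\C[[z,\bar z]]$, let $g_n$ be the sum of its terms of degree less than $n$. A function $\phi$ has the \emph{Taylor series} $\hat\phi\in\C[[z,\bar z]]$ at $0$ if $\phi-\hat\phi_n=O(|z|^n)$ near $0$ for every $n$. This is equivalent to the definition in \cite{KPS}. The function is \emph{flat} if $\hat\phi=0$.

\begin{Definition}
A \emph{contracting curve} of $F$ is a holomorphic map $\gamma:\HH\to\C^N$ such that $\gamma'\wedge F(\gamma)=0$ and $\gamma=O(e^{-\delta\re\zeta})$ for some $\delta>0$. A \emph{tube} of $F$ is a holomorphic map $\Phi:\HH\times W\to\C^N$ such that $\bd_\zeta\Phi\wedge F(\Phi)=0$, $\Phi=O(e^{-\delta\re\zeta})$ for some $\delta>0$, and the Jacobian determinant $J$ of $\Phi$ is not identically zero.
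\end{Definition}

A translation in $\zeta$ moves the image into any given ball $B$. If a contracting curve $\gamma\not\equiv0$ lies in $B$, its zeros are isolated and the rest of its image lies in one leaf $L$. We then say that $L$ is a \emph{contracting leaf}. If $\phi$ is holomorphic on $L$ and continuous at $0$, then $\phi\circ\gamma$ is holomorphic, because the zeros of $\gamma$ are removable singularities.

\begin{Lemma}\label{L:uniq}
Let $u$ be holomorphic on a contracting leaf $L$, with $u=O(|z|^n)$ as $z\to0$ for every $n$. Then $u\equiv0$ on $L$.
\end{Lemma}
\begin{proof}
After a translation, $u\circ\gamma\equiv0$ by Lemma \ref{L:pl}, and $\gamma$ is not constant.
\end{proof}

For the rest of this section fix a tube $\Phi$, a ball $B$, and a function $\phi$ on $B$ that has a Taylor series at $0$ and is holomorphic on every leaf meeting the image of $\Phi$. Shrink $B$ so that $|\phi|\le K$ on $B$. Replacing $\Phi$ by $\Phi(\zeta+R,w_0+\eps w)$, we may assume that $J(\cdot,0)\not\equiv0$ and that on
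$$\Omega=\{\re\zeta>-1\}\times W$$
the map $\Phi$ is holomorphic, takes values in $\frac12B$, and has bounded first and second derivatives.

Put $p_\zeta=\Phi(\zeta,0)$ and $J(\zeta)=J(\zeta,0)$. Let $\zeta\in\HH$ and $J(\zeta)\ne0$. The differential $A=d\Phi(\zeta,0)$ satisfies $\|A^{-1}\|\le C/|J(\zeta)|$. Hence $\|A^{-1}d\Phi-I\|\le1/2$ on the ball of radius $c_1|J(\zeta)|$ about $(\zeta,0)$. By the inverse function theorem there is $c>0$, independent of $\zeta$, such that $\Phi$ has a holomorphic inverse branch
\begin{equation}\label{e:inv}
\Psi_\zeta:Q_\zeta\to\{|\zeta'-\zeta|<1\}\times W,\qquad\Psi_\zeta(p_\zeta)=(\zeta,0),
\end{equation}
where $Q_\zeta$ is the polydisk of radius $c|J(\zeta)|^2$ about $p_\zeta$.

\begin{Lemma}\label{L:inj}
Let $g\in\C[[z,\bar z]]$. If $g_n\circ\Phi=O(e^{-s_n\re\zeta})$ on $\Omega$ for all large $n$, where $s_n\to\infty$, then $g=0$.
\end{Lemma}
\begin{proof}
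Suppose that the coefficient of $z^\al\bar z^\beta$ in $g$ is not zero. Put $m=|\al|+|\beta|$ and take a large $n>m$. By \eqref{e:inv} we have $|g_n|\le C_ne^{-s_n\re\zeta}$ on $Q_\zeta$. Rescale $Q_\zeta$ to the unit polydisk. Since all norms on the polynomials of degree less than $n$ are equivalent, we get
$$|J(\zeta)|^{2m}\,|\bd^\al\bar\bd^\beta g_n(p_\zeta)|\le C_n'e^{-s_n\re\zeta}.$$
The second factor has a non-zero limit as $\re\zeta\to\infty$. So $J^{2m}=O(e^{-s_n\re\zeta})$ for all large $n$, which contradicts Lemma \ref{L:pl}.
\end{proof}

\begin{Lemma}\label{L:formal}
The series $\hat\phi$ belongs to $\C[[z]]$.
\end{Lemma}
\begin{proof}
Write $\hat\phi(\sigma_t(z))=\sum c_{\al\beta}(t)z^\al\bar z^\beta$. The coefficients are smooth in $t$. For $0<r\le\rho$ let $g^r$ be the formal series with coefficients $\oint_{|t|=r}c_{\al\beta}(t)\,dt$. If $z$ is in the image of $\Phi$, then $\oint_{|t|=r}\phi(\sigma_t(z))\,dt=0$ by Cauchy's theorem. With \eqref{e:flow} this gives $g^r_n(z)=O(|z|^n)$ on that image. So $g^r=0$ by Lemma \ref{L:inj}. Dividing by $r^2$ and letting $r\to0$, we get $\bd c_{\al\beta}/\bd\bar t\,(0)=0$, that is,
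$$\sum_j\overline{F_j}\,\frac{\bd\hat\phi}{\bd\bar z_j}=0.$$
Thus $\hat\phi=\sum_\al z^\al\,\overline{h^\al(z)}$, where $h^\al\in\C[[z]]$ and $Fh^\al=0$.

It remains to show that a series $g\in\C[[z]]$ with $Fg=0$ and $g(0)=0$ is zero. We have $Fg_n=O(|z|^n)$. Since the zero of $F$ is isolated, $|F(z)|\ge c'|z|^\ell$ for some $c',\ell>0$. The vector $\bd_\zeta\Phi$ is bounded and proportional to $F(\Phi)$. Hence, for $n>\ell$,
$$|\bd_\zeta(g_n\circ\Phi)|=\frac{|\bd_\zeta\Phi|}{|F(\Phi)|}\,|(Fg_n)(\Phi)|\le C_ne^{-(n-\ell)\delta\re\zeta}$$
where $\Phi\ne0$. By continuity the bound holds everywhere. Integration along horizontal rays from infinity gives $g_n\circ\Phi=O(e^{-(n-\ell)\delta\re\zeta})$. By Lemma \ref{L:inj}, $g=0$.
\end{proof}

\begin{Theorem}\label{T:tube}
Let $\Phi$ be a tube of $F$. Suppose that a function $\phi$ on a ball has a Taylor series at $0$ and is holomorphic on every leaf that meets the image of $\Phi$. Then this series contains no anti-holomorphic variables and converges near $0$.
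\end{Theorem}
\begin{proof}
We keep the normalizations above and put $\psi=\phi\circ\Phi$. By Lemma \ref{L:formal} the polynomials $\hat\phi_n$ are holomorphic, and
\begin{equation}\label{e:appr}
\psi-\hat\phi_n\circ\Phi=O(e^{-n\delta\re\zeta})\quad\text{on }\Omega.
\end{equation}
So $\psi$ is holomorphic on $\Omega$ by Lemma \ref{L:par}. For a multi-index $\al$ with $|\al|=m$ set
$$d_\al(\zeta)=\frac1{\al!}\,\bd^\al(\psi\circ\Psi_\zeta)(p_\zeta),\qquad G_\al=J^{2m}d_\al.$$
These functions are holomorphic off the zeros of $J$. The Cauchy inequalities on $Q_\zeta$ give $|G_\al|\le Kc^{-m}$, so $G_\al$ extends holomorphically to $\HH$. The same inequalities, applied to the difference in \eqref{e:appr}, give
\begin{equation}\label{e:G}
G_\al(\zeta)=\frac1{\al!}J(\zeta)^{2m}\,\bd^\al\hat\phi_n(p_\zeta)+O(e^{-n\delta\re\zeta}).
\end{equation}

Write $J=e^{-v\zeta}J_0$ as in Lemma \ref{L:pl}. Taking $n\ge2mv/\delta$ in \eqref{e:G}, we see that $G_\al=O(e^{-2mv\re\zeta})$. Lemma \ref{L:pl} now yields $|G_\al|\le Kc^{-m}e^{-2mv\re\zeta}$, with the same constant as before. In other words,
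$$|d_\al(\zeta)|\le K\big(c|J_0(\zeta)|^2\big)^{-|\al|}.$$

Choose $\zeta_0$ with large real part $\xi$ such that $|J_0(\zeta_0)|\ge e^{-\delta\xi/4}$. Then the germ of $\psi\circ\Psi_{\zeta_0}$ at $p_{\zeta_0}$ extends to a holomorphic function $h$ on the polydisk of radius $ce^{-\delta\xi/2}$ about $p_{\zeta_0}$. On $\Omega'=\{\re\zeta>\xi-1\}\times W$ we have $|\Phi|\le Ce^{-\delta\xi}$, with $C$ independent of $\xi$. So for large $\xi$ this polydisk contains both $0$ and $\Phi(\Omega')$. The equality $h\circ\Phi=\psi$ holds near $(\zeta_0,0)$, hence on $\Omega'$. By \eqref{e:appr} and Lemma \ref{L:inj}, applied to $\hat\phi-\hat h$, we get $\hat\phi=\hat h$.
\end{proof}

\section{Vector fields with tubes}\label{S:ex}

\begin{Proposition}\label{P:al}
If $F$ is aligned, then it has a tube. Moreover, for every ball $B$, all points $z\ne0$ close to $0$ lie on contracting leaves in $B$.
\end{Proposition}
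\begin{proof}
Multiply $F$ by a constant so that its eigenvalues are $-\lm_j<0$, and put $\lm=\min\lm_j$. By the Poincar\'e--Dulac theorem \cite{IY} there are holomorphic coordinates in which $F$ is a triangular polynomial field with only resonant terms. The components of its flow are $e^{-\lm_jt}P_j(t,z)$, where $P_j$ are polynomials and $P_j(t,0)=0$ (see also \cite[Section 5]{JKS2}). By Lemma \ref{L:tau},
$$|\sigma_{\tau(\zeta)}(z)|\le C|z|e^{-\lm\re\zeta}$$
for small $z$. This is a contracting curve in the leaf of $z$. Letting $z$ run over a small polydisk transversal to $F$, we obtain a tube.
\end{proof}

\noindent{\bf Remark.} The transversal can be placed at any point $z\ne0$ near $0$. So, by Theorem \ref{T:tube}, holomorphy along an open family of leaves near $0$ already forces the Taylor series to be holomorphic and convergent. For diagonal fields this is due to Cho \cite{Cho}, who left the non-diagonalizable case open. We do not treat his thin families.

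\smallskip
Now let $N=2$. We recall some standard facts \cite{Se,MM,MR,IY}. There is a composition $\pi$ of one or more point blow-ups over $0$ after which the lifted foliation has only \emph{reduced} singularities. This means that at each singular point a local generator $V$ has eigenvalues proportional to $(1,\lm)$, where $\lm$ is not a positive rational number. Fix such a \emph{reduction} $\pi$. The connected curve $E=\pi^{-1}(0)$ has normal crossings, called corners, and a negative definite intersection matrix. A component of $E$ is \emph{dicritical} if it is not invariant.

If $\lm\ne0$, exactly two invariant curves pass through the singular point. They are smooth and transversal. If $\lm>0$, the point is a \emph{node}, and in suitable coordinates $V=x\bd_x+\lm y\bd_y$. (For the role of nodes in the local dynamics see \cite{CR}.) If $\lm=0$, the point is a \emph{saddle-node}, and one can take Dulac's form
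\begin{equation}\label{e:dulac}
V=x^{k+1}\bd_x+\big(y(1+\mu x^k)+x^{k+1}R(x,y)\big)\bd_y,\qquad k\ge1.
\end{equation}
Its only formal invariant curves are the strong separatrix $\{x=0\}$ and the weak separatrix $\{y=s(x)\}$. If the series $s$ converges, replacing $y$ by $y-s(x)$ gives
\begin{equation}\label{e:conv}
V=x^{k+1}\bd_x+y\big(1+x^kb(x,y)\big)\bd_y
\end{equation}
with $b$ holomorphic. Following Mattei and Salem \cite{MS}, we distinguish the \emph{tangent} saddle-nodes, those whose weak separatrix lies in $E$.

Let $\Gamma$ be a smooth curve germ that crosses $E$ transversally away from the corners. We denote by $f_\Gamma$ a reduced equation of $\pi(\Gamma)$. Near $E$ the divisor of $f_\Gamma\circ\pi$ is $\Gamma+\sum\nu_iE_i$, where $E_i$ are the components of $E$. This divisor has zero intersection with each $E_j$. Therefore $(\nu_i)$ is the column of the positive definite matrix
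\begin{equation}\label{e:matrix}
-(E_i\cdot E_j)^{-1}
\end{equation}
that corresponds to the component met by $\Gamma$.

\begin{Proposition}\label{P:plane}
Suppose that the reduction has a dicritical component, a node or a tangent saddle-node. Then $F$ has a tube. Moreover, for every ball $B$ there are a holomorphic germ $f$ with $f(0)=0$ and constants $c,m>0$ such that all points $z$ close to $0$ with $|f(z)|<c|z|^m$ lie on contracting leaves in $B$.
\end{Proposition}
\begin{proof}
In each case we use coordinates $(x,y)$ with $\{y=0\}\subset E$, so that $|\pi|\le C|y|$. We construct a locally biholomorphic map $\tilde\Phi$ on $\HH\times\D$ that is tangent to the foliation in the variable $\zeta$ and whose $y$-component decays exponentially. Then $\pi\circ\tilde\Phi$ is a tube.

At a generic point of a dicritical component we may take $V=\bd_y$, and we put $\tilde\Phi=(\eps w,\eps e^{-\zeta})$. Assume now that all components are invariant. At a node one of the axes lies in $E$, say $\{y=0\}$, and we put $\tilde\Phi=(\eps e^{-\zeta},\eps we^{-\lm\zeta})$.

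At a tangent saddle-node we use \eqref{e:conv} and set $x(\zeta)=(k(r+\tau(\zeta)))^{-1/k}$ with a large constant $r$. Then $x$ is small, $x'=-\tau'x^{k+1}$, and $|x|^k\le2/(1+|\zeta|)$. Consider the solution of
$$y'=-\tau'y\,(1+x^kb(x,y)),\qquad y(0)=\eps w,$$
along the segment $[0,\zeta]$. As long as it stays in the coordinate bidisk, integration of $y'/y$ and Lemma \ref{L:tau} give
$$|y(\zeta)|\le\eps(1+|\zeta|)^de^{-\re\tau(\zeta)}\le C\eps e^{-\re\zeta},$$
with $d$ and $C$ independent of $\eps$. So for small $\eps$ the solution continues along every segment and is holomorphic on $\HH\times\D$. Put $\tilde\Phi=(x,y)$. Note that $y=0$ when $w=0$.

Translate $\zeta$ so that the tube lies in $B$. In all three cases there is an open set $O$ that meets $E$ and is such that $O\setminus E$ lies in the image of $\tilde\Phi$. Take $f=f_\Gamma$, where $\Gamma$ crosses $E$ inside $O$. Near each point of the compact set $E\setminus O$, the function $f\circ\pi$ is a unit times a monomial in the local equations of the components of $E$. The product of these equations divides both coordinates of $\pi$. Hence $|f\circ\pi|\ge c|\pi|^m$ near $E\setminus O$ for some $c,m>0$. So every small $z$ with $|f(z)|<c|z|^m$ lies in $\pi(O\setminus E)$.
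\end{proof}

\section{$F$-holomorphic functions}\label{S:main}

The next lemma needs no continuity across the leaves.

\begin{Lemma}\label{L:max}
Let $u$ be a bounded flat $F$-holomorphic function on a ball $B$ of radius $r$. Let $f$ be holomorphic on $B$ with $f(0)=0$. If $u=0$ on $\{|f|<c|z|^m\}$, then $u=0$ on the neighborhood $\{|f|<cr^m\}$ of $0$.
\end{Lemma}
\begin{proof}
We first show that a bounded $F$-holomorphic function $g$ on $B\setminus\{0\}$ that tends to $0$ at the origin satisfies
\begin{equation}\label{e:max}
\sup|g|\le\limsup_{|z|\to r}|g(z)|.
\end{equation}
Suppose not. Then for small $\eta>0$ the function $q=|g|^2+\eta|z|^2$ has a maximizing sequence $z_k\to z_*$ with $0<|z_*|<r$. For a fixed small $\eps$, the mean of $q(\sigma_t(z_k))$ over $|t|=\eps$ is at least $q(z_k)+\eta\eps^2|F(z_k)|^2$, by Parseval's identity. Since $F(z_*)\ne0$, this exceeds $\sup q$ for large $k$. The contradiction proves \eqref{e:max}.

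Now let $g=u/f^n$ where $u\ne0$, and $g=0$ elsewhere. Since $u$ vanishes near every zero of $f$ other than $0$, this function is $F$-holomorphic on $B\setminus\{0\}$. Also $|g|\le|u|(c|z|^m)^{-n}$, so $g$ is bounded and tends to $0$ at the origin. By \eqref{e:max},
$$|u|\le\Big(\frac{|f|}{cr^m}\Big)^n\sup|u|.$$
Let $n\to\infty$.
\end{proof}

\begin{Theorem}\label{T:crit}
Let $F$ have an isolated zero at $0\in\C^N$, and let $F$ have a tube. Suppose that for every ball $B$ there are a holomorphic germ $f$ with $f(0)=0$ and constants $c,m>0$ such that all points close to $0$ with $|f(z)|<c|z|^m$ lie on contracting leaves in $B$. Then $F$ is a Forelli field.
\end{Theorem}
\begin{proof}
Let $\phi$ be $F$-holomorphic near $0$ and have a Taylor series at $0$. By Theorem \ref{T:tube} this series converges to a holomorphic function $h$. On a small ball $B$ the function $u=\phi-h$ is bounded, flat and $F$-holomorphic. By Lemma \ref{L:uniq} it vanishes on all contracting leaves. Lemma \ref{L:max}, applied on a smaller ball, shows that $u=0$ near $0$.
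\end{proof}

For an open set $U$, let $\Sat(U,F)$ be the union of the maximal integral curves that meet $U$. Let $\Sat(z_0,F)$ be the union of those that meet every neighborhood of $z_0$. By \cite[Lemma 6.1]{KPS}, an $F$-holomorphic function that is holomorphic on $U$ is holomorphic on $\Sat(U,F)$.

\begin{Theorem}\label{T:main}
Let $F$ be a holomorphic vector field on a complex manifold $M$ with an isolated zero $z_0$. Assume one of the following:

1) $F$ is aligned at $z_0$;

2) $\dim M=2$, and a reduction of $F$ at $z_0$ has a dicritical component, a node or a tangent saddle-node.

Then every $F$-holomorphic function on $M$ with a Taylor series at $z_0$ is holomorphic on $\Sat(U,F)$ for some neighborhood $U$ of $z_0$. In particular, it is holomorphic at every point of $\Sat(z_0,F)$.
\end{Theorem}
\begin{proof}
By Propositions \ref{P:al} and \ref{P:plane}, Theorem \ref{T:crit} applies. So the function is holomorphic on a neighborhood $U$ of $z_0$, and hence on $\Sat(U,F)$.
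\end{proof}

\begin{Example}
Let $F=x^2\bd_x+(xy+y^2)\bd_y$. One blow-up gives a reduction. In the chart $y=xu$ the foliation is generated by $x\bd_x+u^2\bd_u$, which is a tangent saddle-node. The only other singular point has $\lm=-1$. So $F$ is a Forelli field, although its linear part is zero and the axes are its only invariant analytic curves through $0$.
\end{Example}

\begin{Example}
Let $F=(z_1^2,\dots,z_N^2)$. Its flow has the components $z_j/(1-tz_j)$. Given $z$, there is a ray from $t=0$ on which $|1-tz_j|\ge\sin(\pi/N)$ for all $j$. For large $R$ the substitution $t=Re^\zeta$ gives a contracting curve that meets the image of this ray. So in any ball all points $z\ne0$ near $0$ lie on contracting leaves. The map with components $(w_j-Re^\zeta)^{-1}$, where $w_N=0$, is a tube. By Theorem \ref{T:crit}, $F$ is a Forelli field.
\end{Example}

\section{Flat functions on leaves}\label{S:flat}

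Let $L$ be a leaf in a ball $B$ of radius less than $1$. On $L$ we write $\bd=\bd/\bd t$ and $\Delta=\bd\bar\bd$, where $t$ is a local holomorphic parameter.

\begin{Definition}
Let $H_1,\dots,H_m$ be smooth superharmonic functions on the complement of a closed discrete set in $L$, with $H_j\ge c\log(1/|z|)$ for some $c>0$. Put $a_j=\bd H_j/H_j$. We call these functions a \emph{barrier system} if, for some constant $C$,
\begin{equation}\label{e:bar}
\min_j|a_j|^2\le CS,\qquad S=\sum_{i,j}|a_i-a_j|^2+\sum_j\frac{|\Delta H_j|}{H_j}.
\end{equation}
\end{Definition}

Inequality \eqref{e:bar} does not depend on the choice of $t$. At any point where it holds, it continues to hold when more functions are added to the system.

\begin{Lemma}\label{L:weight}
If $L$ has a barrier system, then there are $b>1$ and $c>0$ and a superharmonic function $U$ on $L$, smooth off a discrete set, such that $U\ge c(\log(1/|z|))^b$.
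\end{Lemma}
\begin{proof}
Let $U=(H_1\cdots H_m)^{b/m}$, and let $a$ be the arithmetic mean of the $a_j$. Since $\Delta H_j\le0$ and
$$\frac1m\sum_j|a_j|^2=|a|^2+\frac1{2m^2}\sum_{i,j}|a_i-a_j|^2,$$
we have
$$\frac{\Delta U}{bU}=b|a|^2-\frac1m\sum_j\Big(|a_j|^2+\frac{|\Delta H_j|}{H_j}\Big)\le(b-1)|a|^2-\frac S{2m^2}.$$
By \eqref{e:bar}, $|a|\le\min|a_j|+\sqrt S\le(\sqrt C+1)\sqrt S$. So $\Delta U\le0$ when $b$ is close to $1$. Being positive, $U$ extends superharmonically across the discrete set, and the lower bound persists.
\end{proof}

We use H\"ormander's theorem in the following form \cite[Ch.~VIII, \S6]{D}. Let $\omega$ be a K\"ahler form on an open Riemann surface, and let $\varphi$ be subharmonic with $i\bd\bar\bd\varphi\ge\omega$. If a $(1,1)$-form $v$ satisfies $\int|v|_\omega^2e^{-\varphi}\omega<\infty$, then $v=\bar\bd\beta$ for a $(1,0)$-form $\beta$ with $\int e^{-\varphi}\,i\beta\wedge\bar\beta<\infty$.

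\begin{Lemma}\label{L:flat}
If $L$ has a barrier system, then there is a holomorphic function $g\not\equiv0$ on $L$ such that $g=O(|z|^n)$ on $L\cap\frac12B$ for every $n$.
\end{Lemma}
\begin{proof}
Let $dt$ be the holomorphic form on $L$ with $dt(F)=1$, and let $dA$ be the corresponding area form. Take $U$ from Lemma \ref{L:weight} and a point $p\in L$ near which $U$ is smooth. Choose an affine function $l$ that vanishes at $p$ and is not constant on $L$. Let $\chi$ be a cutoff function equal to $1$ near $p$, supported in a small disk where $U$ is smooth and $l$ has no other zero.

Apply H\"ormander's theorem with $\omega=i\bd\bar\bd|z|^2$, $\varphi=-U+|z|^2+\log|l|^2$ and $v=\bar\bd(\chi\,dt)$. The solution $\beta$ is holomorphic near $p$, and it vanishes at $p$ because $e^{-\varphi}$ is not integrable there. So $\chi\,dt-\beta=g\,dt$, where $g$ is holomorphic and $g(p)=1$. Since $e^U\le Ce^{-\varphi}$, we have $\int_L|g|^2e^U\,dA<\infty$.

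For $z\in L\cap\frac12B$, apply the submean inequality on the embedded disk $\{\sigma_t(z):|t|<\rho\}$. By \eqref{e:flow} it gives
$$|g(z)|^2\le C\exp\Big(-c\Big(\log\frac1{2|z|}\Big)^b\Big).$$
Since $b>1$, the lemma follows.
\end{proof}

\begin{Proposition}\label{P:neg}
Let $Z$ be a proper analytic subset of $B$. Suppose that every leaf in $B$ not contained in $Z$ has a barrier system. Then $F$ is not a Forelli field and has no tube.
\end{Proposition}
\begin{proof}
Take a sequence of points of $B\setminus(Z\cup\{0\})$ that tends to $0$. Let $L_1,L_2,\dots$ be the distinct leaves through these points, and let $g_k$ be given on $L_k$ by Lemma \ref{L:flat}. Multiply $g_k$ by a positive constant so that $|g_k|\le|z|^k$ on $L_k\cap\frac12B$. On $\frac12B$ define $\phi=g_k$ on $L_k$, and $\phi=0$ elsewhere.

This function is $F$-holomorphic. It is flat, because $|g_k|\le|z|^n$ for $k\ge n$ and each of the finitely many other $g_k$ is $O(|z|^n)$. The zeros of $g_k$ are isolated in $L_k$, so $\phi$ does not vanish identically in any neighborhood of $0$. Hence $\phi$ is not holomorphic near $0$.

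The image of a tube has interior points. So a tube would give a contracting leaf not contained in $Z$, and Lemmas \ref{L:uniq} and \ref{L:flat} would contradict each other.
\end{proof}

\section{Counterexamples}\label{S:ce}

\begin{Theorem}\label{T:nd}
If the linear part of $F$ is invertible and $F$ is not aligned, then $F$ is not a Forelli field and has no tube.
\end{Theorem}
\begin{proof}
After multiplying $F$ by a constant, we may assume that it has eigenvalues on both sides of the imaginary axis and none on it. By the holomorphic Hadamard--Perron theorem \cite{IY}, the stable and unstable manifolds are complex submanifolds invariant under $F$. We straighten them. Then $z=(z',z'')$ and $F=(F',F'')$, where
$$F'=(A'+O(|z|))z',\qquad F''=(A''+O(|z|))z''.$$
Here the eigenvalues of $A'$ have positive real parts and those of $A''$ have negative real parts. After linear changes of $z'$ and $z''$, on a small ball we have
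$$\re\langle F',z'\rangle\ge c|z'|^2,\qquad\re\langle F'',z''\rangle\le-c|z''|^2.$$

Let $Z=\{z'=0\}\cup\{z''=0\}$. A leaf not contained in $Z$ does not meet $Z$. On such a leaf $H_1=-\log|z'|$ and $H_2=-\log|z''|$ are smooth, superharmonic and at least $\log(1/|z|)$. With respect to the time of $F$, the derivative $\bd H_1=-\langle F',z'\rangle/(2|z'|^2)$ is bounded and has real part at most $-c/2$. Likewise $\re\bd H_2>0$. Hence
$$|a_1|\le C|\re a_1|\le C|a_1-a_2|,$$
and Proposition \ref{P:neg} applies.
\end{proof}

In dimension two we need one fact about saddle-nodes. It rests on the following results of Hukuhara--Kimura--Matuda and Martinet--Ramis; see \cite{MR}. Consider \eqref{e:dulac} and one of the $k$ directions $\theta_0$ with $e^{ik\theta_0}=1$. For small $r$ and $\eps$, on the sets
$$\Big\{0<|x|<r,\ -\frac\pi{4k}<\pm(\arg x-\theta_0)<\frac{5\pi}{4k},\ |y|<\eps\Big\}$$
there are sectorial first integrals $I^\pm=h^\pm(x,y)\,x^{-\mu}e^{1/(kx^k)}$, with $h^\pm$ bounded and holomorphic. Over the common sector about $\theta_0$ the difference $I^+-I^-$ is a constant. The weak separatrix converges if and only if all $k$ of these constants are zero.

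\begin{Lemma}\label{L:wind}
If the weak separatrix of \eqref{e:dulac} diverges, then for small $r$ and $\eps$ the oscillation of $\arg x$ is at most $4\pi$ along every path that lies in a leaf and in $\{0<|x|<r,\ |y|<\eps\}$.
\end{Lemma}
\begin{proof}
Choose $\theta_0$ for which $I^+-I^-=\kappa\ne0$. The functions $I^+$ and $I^-+\kappa$ define a single first integral $I$ over the sector $|\arg x-\theta_0|\le\pi/k$, taken on the Riemann surface of $\log x$. On its two sides $x^k<0$. So, as $x\to0$, we have $I\to0$ on one side and $I\to\kappa$ on the other, uniformly in $y$. Hence, for small $r$, no path in a leaf crosses this sector from side to side. A path on which $\arg x$ oscillates by more than $2\pi+2\pi/k$ would contain such a crossing.
\end{proof}

\begin{Theorem}\label{T:pl}
Let $N=2$. If a reduction of $F$ has no dicritical component, no node and no tangent saddle-node, then $F$ is not a Forelli field and has no tube.
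\end{Theorem}
\begin{proof}
For each $p\in E$ we shall give two germs $f,g$ of the form $f_\Gamma$, and two or three functions on the leaves. These functions will be smooth, superharmonic and at least $c\log(1/|z|)$ on all leaves in a small ball, away from the zeros of $fg$. They will satisfy \eqref{e:bar} over a neighborhood of $p$.

This suffices. Finitely many such neighborhoods cover $E$, and hence $\pi^{-1}(B)$ for a small ball $B$. Let $Z$ be the union of the zero sets of the corresponding germs. On each leaf not contained in $Z$, all the corresponding functions together form a barrier system. So Proposition \ref{P:neg} applies.

We omit $\pi$ from the notation and use the time of a local generator $V$ as the parameter. Put $X=-\log|x|$ and $Y=-\log|y|$. The function $H_f=-\log|f|$ is harmonic on the leaves off the zeros of $f$, and
$$a_f=\frac{\bd H_f}{H_f}=-\frac{Vf}{2fH_f}.$$
The same notation is used for $g$. Both $H_f$ and $H_g$ are always included in the system.

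If $p$ is not a corner, we use coordinates with $E=\{x=0\}$. We take $f=f_\Gamma$ for $\Gamma=\{y=0\}$, and $g=f_{\Gamma'}$, where $\Gamma'$ crosses the same component elsewhere. By \eqref{e:matrix},
\begin{equation}\label{e:fg}
f=x^\nu y\cdot\text{unit},\qquad g=x^\nu\cdot\text{unit},\qquad H_f=H_g+Y+O(1).
\end{equation}
If $p$ is a corner, we take $\Gamma$ and $\Gamma'$ crossing the two components through $p$, one each. In both situations
$$f=x^{\nu_1}y^{\nu_2}\cdot\text{unit},\qquad g=x^{\mu_1}y^{\mu_2}\cdot\text{unit},\qquad D=\mu_1\nu_2-\mu_2\nu_1\ne0.$$
At a corner this holds because $\pm D$ is a principal minor of \eqref{e:matrix}.

All components of $E$ are invariant, so the corners are singular points. At a saddle-node, which is not tangent by hypothesis, $E$ coincides with the strong separatrix. This leaves four cases.

\emph{Case 1: $p$ is a regular point.} Take $V=\bd_y$. By \eqref{e:fg},
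$$|a_g/a_f|\le C|y|H_f/H_g\le C'|y|Y\to0$$
at $p$. So $|a_g|\le|a_f-a_g|$ near $p$.

\emph{Case 2: $p$ is singular and $\lm\ne0$.} Take the two invariant curves as axes, so that $V=x(1+o(1))\bd_x+\lm y(1+o(1))\bd_y$. Then
$$Vf/f=\nu_1+\nu_2\lm+o(1),\qquad H_f=\nu_1X+\nu_2Y+O(1),$$
and similarly for $g$. Therefore
$$2H_fH_g(a_g-a_f)=D(\lm X-Y)+o(X+Y).$$
Since $\lm\notin[0,\infty)$, we have $|\lm X-Y|\ge c(X+Y)$. On the other hand $H_fH_g|a_g|\le C(X+Y)$. So $|a_g|\le C'|a_f-a_g|$ near $p$.

\emph{Case 3: $p$ is a saddle-node with convergent weak separatrix.} Use the coordinates of \eqref{e:conv}. Then $Vf/f=1+o(1)$ and $Vg/g=O(|x|+|y|)$. In the region $H_f\le|x|^{-1/2}$,
$$|a_g/a_f|\le C(|x|+|y|)H_f/H_g\le C'(|x|^{1/2}+|y|Y)\to0,$$
and we conclude as in Case 1.

For the remaining region we add the superharmonic function $H=H_g+\log H_f$ and put $a_H=\bd H/H$. From $Ha_H=H_ga_g+a_f$ we get
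$$(\log H_f-1)\,a_g=(a_f-a_g)-H(a_H-a_g).$$
In this region $\log H_f>X/2$, while $H_g=\nu X+O(1)$. So $\log H_f-1\ge cH$ near $p$, and $|a_g|\le C(|a_f-a_g|+|a_H-a_g|)$.

\emph{Case 4: $p$ is a saddle-node with divergent weak separatrix.} Start with \eqref{e:dulac} and \eqref{e:fg}, and take $f/g$ as the new coordinate $y$. Then
$$V=x^{k+1}\bd_x+A\,\bd_y,\qquad A=y+O(|x|+|y|^2),\qquad Vg/g=O(|x|^k+|A|).$$
The function $H_*=-\log(|f|^2+|g|^2)$ is superharmonic on all leaves. Near $p$,
$$H_*=2H_g-\log(1+|y|^2),\qquad\Delta H_*=-\frac{|A|^2}{(1+|y|^2)^2}.$$

Fix a small $\eps$ and then a much smaller $r$. We require that the conclusion of Lemma \ref{L:wind} holds on $O=\{0<|x|<r,\ |y|<\eps\}$, and that $|A|\ge\eps/4$ on $O\cap\{|y|\ge\eps/2\}$. Let $L$ be a leaf. By that lemma $\arg x$ has a single-valued branch $\theta$ with $|\theta|\le5\pi$ on each component of $L\cap O$. This branch is harmonic, and
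$$|\bd\theta|=|x|^k/2,\qquad\Delta(\theta^2)=|x|^{2k}/2.$$

Let $\chi(y)$ be a cutoff function supported in $|y|<\eps$ and equal to $1$ for $|y|\le\eps/2$. Take the ball $B$ so small that $\pi^{-1}(B)$ misses the compact set $\{|x|=r,\ |y|\le\eps\}$. Then $\chi\theta^2$, extended by zero, is a bounded smooth function on any leaf in $B$. Put
$$H=H_*-\eta\chi\theta^2.$$
On $O\cap\{|y|\ge\eps/2\}$ the function $\Delta(\chi\theta^2)$ is bounded and $-\Delta H_*$ is bounded below by a positive constant. So for small $\eta>0$ the function $H$ is superharmonic on the whole leaf. It is at least $c\log(1/|z|)$ if $B$ is small. On $O\cap\{|y|<\eps/2\}$ we have
$$-\Delta H\ge c(|A|^2+|x|^{2k})\ge c'|Vg/g|^2,\qquad H=2H_g+O(1).$$
Hence $|a_g|^2\le C|\Delta H|/H$ near $p$. This gives \eqref{e:bar} in the last case.
\end{proof}

Propositions \ref{P:al} and \ref{P:plane} and Theorems \ref{T:main}, \ref{T:nd} and \ref{T:pl} combine into the following classification.

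\begin{Corollary}\label{C:class}
Let $F$ be a holomorphic vector field with an isolated zero at $0\in\C^N$, $N\ge2$.

1) If the linear part of $F$ is invertible, then $F$ is a Forelli field if and only if all ratios of its eigenvalues are positive.

2) If $N=2$, then $F$ is a Forelli field if and only if some reduction of $F$ has a dicritical component, a node or a tangent saddle-node. In that case every reduction does.

In both cases $F$ is a Forelli field if and only if it has a tube.
\end{Corollary}

\end{document}
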